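\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=3cm,right=3cm]{geometry}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\theoremstyle{remark}
\newtheorem{os}[te]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{From Newtonian mechanics to semi-Markov transport and superdiffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive superdiffusive scattering transport from a Hamiltonian system of infinitely many particles. A hard ball collides with a Maxwellian ideal gas filling a half-space, and is bound to it by a potential growing like $a\log z$. The density and the mass ratio $M>1$ are arbitrary and fixed, and all recollisions are retained. The motion parallel to the wall depends on $\alpha=\beta a$, where $\beta$ is the inverse temperature. For $0<\alpha<1$ it converges to the ballistic semi-Markov process governed by fractional material derivatives. For $1<\alpha<7/5$, in three dimensions, it converges to an isotropic $\alpha$-stable process, also when the system is in thermal equilibrium.
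\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1891 Rayleigh studied the motion of a heavy body bombarded by the particles of an ideal gas. His model has become a main testing ground for the derivation of random motions from Newton's laws. If the mass ratio and the density tend to infinity, the velocity of the body converges to an Ornstein--Uhlenbeck process \cite{DGL}. In the Boltzmann--Grad limit one finds a linear Boltzmann equation (see \cite{Spohn}). Both limits remove the effect of recollisions. At fixed mass and density the gas keeps a memory of the motion, and the classical results concern one dimension \cite{SS,ST} or a body confined to a bounded region \cite{ET,GLR}.

A different kind of transport arises when the flight times have infinite mean. Ricciuti and Toaldo \cite{RT} treated such random flights as semi-Markov random evolutions. They found a non-local Boltzmann equation and proved convergence to a superdiffusive process. This process is the ballistic limit of a L\'evy walk, and its law $m_t$ solves
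\begin{equation}\label{gov}
\int(\partial_t+v\cdot\nabla_x)^\alpha m_t\,\M(dv)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)}\int\delta_{vt}\,\M(dv),\qquad 0<\alpha<1,
\end{equation}
where $\M$ is the distribution of the velocities \cite{Fac,MSSZ}. The independence of the flights and the heavy tail of their durations are postulates of this theory.

It is natural to ask whether mechanics can produce them. Non-Markovian random flights have been obtained as low-density limits of Lorentz gases, by using non-Poisson obstacles \cite{FRST} or a random time change \cite{Fac}. The fractional heat equation has been derived from kinetic equations \cite{JKO,MMM}, and from a Rayleigh gas with heavy-tailed velocities, again at low density \cite{MS}. At fixed parameters, stable limits are known for chaotic systems with few degrees of freedom, such as billiards with cusps (see \cite{LPZ} and references therein).

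In this paper we obtain \eqref{gov} from a Rayleigh gas with Maxwellian velocities, and the only limit we take is that of large times. The gas fills a half-space. A ball can leave it, and is pulled back by a potential $U(z)\sim a\log z$. Let $X(t)$ be its position parallel to the wall, and let $\alpha=\beta a$. Theorem \ref{main1} states that for $0<\alpha<1$ the process $X(t\,\cdot)/t$ converges to the superdiffusion of \cite{RT}, with the Maxwellian in place of the uniform law on the sphere. For $\alpha>1$ the Gibbs measure can be normalized and the limit changes. Theorem \ref{main2} states that in $\R^3$, for $1<\alpha<7/5$, the displacement is of order $t^{1/\alpha+o(1)}$ and converges to an isotropic stable process. We expect this for all $1<\alpha<2$, but our estimate of the short flights stops at $7/5$.

It is well known that a logarithmic potential turns Boltzmann weights into power laws \cite{KB}, and the tail of a single flight follows at once. The work lies in showing that the long flights become independent. About $t^\alpha$ collisions separate two flights of duration $t$, and no small parameter makes recollisions rare among them. Our argument rests on three facts.
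\begin{itemize}
\item A long flight decouples the past from the future, given its velocity (Section \ref{prel}).
\item A fast ball forgets this velocity in a few passages, because it sees the gas at rest and the resulting billiard is semi-dispersing (Section \ref{high}).
\item From any past, high energies are reached at almost the Gibbs rate (Section \ref{high}).
\end{itemize}
In Section \ref{semi} these give an approximate Markov renewal structure and a Poisson limit. The last two sections contain the scaling limits.

\section{Assumptions and preliminaries}\label{prel}

\subsection{The mechanical model}
We work in $\R^{d+1}$, $d\ge2$. We write $u=(u_\parallel,u_z)$ for a vector, and $e=(0,1)$. The gas consists of point particles of mass $1$ in $\{z\le0\}$. They do not interact with each other and are reflected at $z=0$.

The ball has radius $1$, mass $M>1$, centre $Q=(X,Z)$ and velocity $V$. It does not feel the wall $z=0$. Its centre moves in a potential $U(Z)$ and is reflected at a floor $Z=b$, where $0<b<1$. Semipermeable barriers of this kind are used in \cite{ET,GLR}. When a particle with velocity $u$ touches the ball at $Q+\nu$, the velocities become
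\begin{equation}\label{coll}
V'=V-\kappa\,((V-u)\cdot\nu)\,\nu,\qquad u'=u+(2-\kappa)((V-u)\cdot\nu)\,\nu,
\end{equation}
where $\kappa=2/(M+1)$. We put $r=1-\kappa\in(0,1)$. Since $\nu_z\le-b$, every collision pushes the ball up and the particle down.

By the \emph{equilibrium gas} we mean the Poisson process with spatial density $\rho>0$ and Maxwellian velocities at inverse temperature $\beta>0$.

\subsection{Assumptions}
The following conditions are in force throughout.
\begin{itemize}
\item[A1)] $U=0$ on $[b,1]$. On $[1,\infty)$ it is $C^2$, with $U'(1)=0<U''(1)$, $U'>0$ on $(1,\infty)$, and $zU'(z)\to a\in(0,\infty)$.
\item[A2)] $X(0)=0$ and $(Z(0),V(0))$ has a density. Given these, the gas is the equilibrium gas restricted to the complement of the ball.
\end{itemize}
We set $\alpha=\beta a$. Constants $c,C>0$ may depend on the parameters of the model.

\subsubsection{Discussion}
The motion alternates between \emph{flights}, where $Z>1$, and \emph{passes}, where $Z\le1$. During a pass $V_z$ is non-decreasing, so $Z$ is a convex function of time. We call $1-Z$ the depth. A pass is \emph{empty} if it contains no collision with the gas, and \emph{simple} if it contains exactly one.

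A flight that takes off with velocity $y=(v,w)$, $w>0$, reaches the height $H$ given by $U(H)=Mw^2/2$. It lands with velocity $(v,-w)$ after the time
\[
T=\sqrt{2M}\,H\int_{1/H}^1\big(U(H)-U(sH)\big)^{-1/2}ds .
\]
By A1) and dominated convergence, there is $t_0>0$ such that
\begin{equation}\label{T}
t_0\le T\le CH,\qquad T/H\to c_0:=\sqrt{2\pi M/a}\quad\text{as }H\to\infty .
\end{equation}
Let $\M$ be the centred Gaussian law on $\R^d$ with covariance $(\beta M)^{-1}I$. The Gibbs flux of take-off velocities is
\[
\pi(dv,dw)=\M(dv)\,\beta Mwe^{-\beta Mw^2/2}dw .
\]
Hence $p(t):=\pi(H>t)=e^{-\beta U(t)}$ is regularly varying with index $-\alpha$. The vertical speed needed to reach the height $t$ is $\lambda_t=\sqrt{2U(t)/M}$, which is of order $\sqrt{\log t}$.

\subsection{The stationary sequence of cycles}
Let $P_y$ be the law of the system when the ball takes off at time $0$ with velocity $y$ above the equilibrium gas. Put $\mu=\int\pi(dy)P_y$. The take-off times are $\sigma_k$, with $\sigma_0=0$. \emph{Cycle} $k$ is the interval $[\sigma_k,\sigma_{k+1})$. It consists of flight $k$, with data $y_k=(v_k,w_k)$, $H_k$, $T_k$, followed by pass $k$.

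\begin{lem}\label{gibbs}
The motion is a.s.\ defined for all times, under $\mu$ and under A2). Under $\mu$ the states at the times $\sigma_k$, $k\in\mathbb Z$, seen from the ball, form a stationary sequence. For $f\ge0$,
\begin{align}
\mu\Big[\int_0^{\sigma_1}f(Z,V)\,ds\Big]&\le C\int f\,e^{-\beta(M|V|^2/2+U(Z))}\,dZ\,dV,\label{kac}\\
\mu\Big[\sum f(Z,V)\Big]&\le C\int_{Z<1}f\,(1+|V|)(1-Z)^{d/2}e^{-\beta M|V|^2/2}\,dZ\,dV.\label{flux}
\end{align}
The sum runs over the collisions of pass $0$, and $V$ may be taken before or after them. Finally, the law in A2) is obtained from a law $F\mu$ by moving the origin of time within cycle $0$. The density $F$ depends only on the path of the ball in that cycle.
\end{lem}

\begin{proof}
These are standard consequences of Liouville's theorem. Enclose the gas in a box, periodic in the horizontal directions. The dynamics is then defined a.e.\ and preserves the grand canonical Gibbs measure. The map induced on the take-offs preserves the flux measure \cite[Chapter 6]{CFS}. The two bounds are Kac's formula and the formula for the flux through the collision surface, whose area is at most $C(1-Z)^{d/2}$.

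The bounds are uniform in the box. So, during a bounded time, the ball stays with probability close to one in a bounded region, which only finitely many particles enter. The motions therefore stabilize as the box grows, and the invariance passes to the limit.

The states whose whole past lies in $\{Z\le1\}$ have finite Gibbs measure, modulo horizontal translations. As $V_z$ is monotone on their orbits, Poincar\'e recurrence forces $V_z=0$, so they form a null set. Thus the Gibbs measure is a multiple of the suspension of $\mu$. The law in A2) has a density with respect to it which depends only on $(Z,V)$. Up to a constant, $F$ is the integral of this density over cycle $0$.
\end{proof}

From now on $t$ is a large parameter and $h=\log t$. A \emph{stopped} path is one that is stopped when its speed first exceeds $h$, or when the motion becomes undefined. By \eqref{flux},
\begin{equation}\label{tame}
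\mu(|V|>h\text{ at some time of cycle }0)\le Ce^{-ch^2},
\end{equation}
which is smaller than any power of $t$.

\subsection{Memory effects}
A \emph{line} is the trajectory of a particle in the absence of the ball, including its reflection at $z=0$. Under $P_y$ the gas is a Poisson process of lines. Let $\Lambda$ be its intensity, and let $S(I)$ be the set of all lines that meet the ball during the time interval $I$.

The path on $[0,s]$ is determined by the gas lines in $S[0,s]$, so this is a stopping set. We use the strong Markov property of Poisson processes \cite{Roz} in the following form. Given the history up to a stopping time $\sigma$, the gas lines outside $S[0,\sigma]$ are Poisson with intensity $\Lambda$. For a fixed set $A$, the mean number of gas lines in $S[0,\sigma]\cap A$ is $E\Lambda(S[0,\sigma]\cap A)$. In particular, particles on lines outside $S[0,s)$ hit the ball at the rate
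\begin{equation}\label{rate}
\rho\,((V-u)\cdot\nu)_+\,(\beta/2\pi)^{(d+1)/2}e^{-\beta|u|^2/2}\,du\,d\nu\,ds .
\end{equation}
The same holds backwards in time from a take-off. The next lemma gives a class of collisions which always occur at this rate.

\begin{lem}\label{fresh}
Suppose that $|V|\le h$ on $[0,s)$. Consider a line that hits the ball at time $s$, with $\nu$ at an angle at most $1/(4h)$ from $-e$, with $(V-u)\cdot\nu\ge1$ and with $|u_z|>2/t_0$. Then this line is not in $S[0,s)$.
\end{lem}

\begin{proof}
Let $x(\cdot)$ be the line, and let $s-\tau$ belong to the current pass. Then $Q(s-\tau)=Q(s)-\tau V+D$, where $|D_\parallel|\le2h\tau$, and $D_z\ge0$ by convexity. A reflection at the wall can only lower $x(s-\tau)$. Therefore
\[
\nu\cdot(x(s-\tau)-Q(s-\tau))\ge1+\tau(V-u)\cdot\nu-\tau/2>1 .
\]
The line spends a time less than $t_0$ in $\{z>-1\}$. By \eqref{T} it cannot meet an earlier pass.
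\end{proof}

\begin{lem}\label{cut}
Put $\Delta(T)=Ch^{2d+2}T^{1-d}$ for $T\ge1$.
\begin{enumerate}
\item[(a)] Under $P_y$, the joint law of the stopped backward path and the stopped forward path is within $\Delta(T_0)$, in total variation, of the product of its marginals.
\item[(b)] Suppose that $|V|\le h$ on $[0,\sigma_k]$, that $T_k\ge1$, and that at time $\sigma_k$ all particles struck since time $0$ have $u_z\le-1$. Then the conditional law of the stopped path after $\sigma_k$ is within $\Delta(T_k)$ of its law under $P_{y_k}$.
\end{enumerate}
\end{lem}

\begin{proof}
Unfold the lines across the wall. Consider two unit time intervals at distance $\tau\ge1$, in each of which the ball has speed at most $h$. Take a line with speed in $[j-1,j]$ that meets the ball or its mirror image in both. Its position at the first time is confined to a set of volume $C(h+j)^{d+1}$. Its velocity is confined to a set of volume $C((h+j)/\tau)^{d+1}$. Summing over $j$ with the Maxwellian weight, we find that such lines have measure at most $Ch^{2d+2}\tau^{-d-1}$. Now sum over pairs of intervals. If $S_-,S_+$ are swept by two paths with speed at most $h$, separated by a time $T$, then
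\begin{equation}\label{overlap}
\Lambda(S_-\cap S_+)\le Ch^{2d+2}T^{1-d}.
\end{equation}

Let $\omega,\omega'$ be independent gases. Run the past in $\omega$ and the future in $\omega'$, with swept sets $S_-$ and $S_+$. The gas equal to $\omega$ on $S_-$ and to $\omega'$ elsewhere is Poisson, and it produces the same past. It also produces the same future, unless $\omega$ or $\omega'$ has a line in $S_-\cap S_+$. Each of these two events has probability at most $E\Lambda(S_-\cap S_+)$. This proves (a).

In (b) the struck particles are out of reach when the ball lands. The others form a Poisson process outside $S[0,\sigma_k]$. So only the event concerning $\omega'$ has to be excluded.
\end{proof}

\section{Scattering at high energy}\label{high}

\subsection{The cold gas}
If all velocities are divided by $\lambda_t$, the gas comes to rest as $t\to\infty$. We call \emph{cold gas} a Poisson process of particles at rest, with density $\rho$, in $\{z<0\}$.

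\begin{lem}\label{cold}
Let the ball land in the cold gas with velocity $(W_\parallel,-W_z)$, $W_z>0$.
\begin{enumerate}
\item[(a)] Almost surely the pass ends after finitely many collisions. None is tangential, and no two are simultaneous, the reflection at the floor included. Every struck particle ends with $u_z<0$. In particular, the take-off speed is less than $|W|$ unless the pass is empty.
\item[(b)] The pass is simple with probability at least $c>0$, uniformly in $W$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The particles start at rest and are only pushed down, which proves the claim on $u_z$. The speed of the ball never exceeds $|W|$, so finitely many particles matter in a bounded time.

In the kinetic energy metric, the ball and $n$ particles form a billiard outside the convex sets $\{Z\le b\}$ and $\{|x_i-Q|\le1\}$. The initial velocity is fixed. By translation invariance it suffices to consider Lebesgue almost every initial configuration $\mathbf q$. The initial data thus form a parallel beam.

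We use the standard fact that such a beam never focuses in a semi-dispersing billiard \cite{SC}. Along each regular branch, the velocity is a smooth function of $\mathbf q$ whose derivative $\mathcal B$ is symmetric and non-negative. Indeed, free motion for a time $s$ replaces $\mathcal B$ by $\mathcal B(I+s\mathcal B)^{-1}$, and a collision adds a non-negative curvature term. The map from the initial configuration to the current one is then a local diffeomorphism. By Sard's theorem, almost no orbit of a smooth vector field is tangent to a given hypersurface or meets a given set of codimension two. This excludes tangential and simultaneous collisions. The convex sets have a common interior point, so the corners of the billiard are non-degenerate. Near such a corner the number of collisions is bounded \cite{BFK}, and collisions cannot accumulate.

Just after a collision with particle $i$, the curvature term is positive on each vector $(\delta Q,0,\dots,0)$ with $\delta Q$ not parallel to $V-u_i$. Since $\mathcal B$ is symmetric, the derivative of $V$ with respect to $\mathbf q$ is not zero. Hence a.s.\ no collision leaves the ball at rest.

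Suppose now that the pass never ends. Then $V_z\le0$ at all times and $\int|V_z|\,ds\le1$. The length of a jump of $V$ is at most $1/b$ times its vertical component. So $V$ has a horizontal limit $V_\infty$, with $|V-V_\infty|\le|V_z|/b$, and $Q(s)-sV_\infty$ converges.

If $V_\infty=0$, finitely many particles are struck, and each moves out of reach in finite time. The ball is then at rest after a last collision, which we have excluded. If $V_\infty\ne0$, the impulses tend to zero while the ball sweeps an asymptotically straight tube. Some half-infinite cylinder must then be initially free of particles. Almost surely a Poisson process has no such cylinder in any direction, as one sees by a union bound over a polynomial net of long cylinders.

(b) Take $|W|=1$. A struck particle moves away from the ball, and a reflection at the floor only increases their distance. So it cannot be struck again before another particle is. The probability in question is therefore positive, and by (a) it is continuous in $W$.

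It remains to consider small $W_z$. Put $\delta=W_z^{2/(d+3)}$. The ball reaches the depth $\delta$ in time $\delta/W_z$. Its exposed cap then has area of order $\delta^{d/2}$, and the normal speed on the cap is $O(\sqrt\delta)$. So the volume swept up to that time is $O(1)$. A volume at least $c$ is swept at normal speed at least $c\sqrt\delta$. With probability at least $c$, the first collision therefore increases $V_z$ by at least $c\sqrt\delta\gg W_z$. The ball then leaves within a time $C\sqrt\delta$, sweeping a volume $o(1)$.
\end{proof}

\subsection{Loss of memory}
An empty pass reproduces the previous flight. A \emph{run} is a maximal sequence of flights joined by empty passes. Let $G\ge1$ be such that pass $G-1$ is the first non-empty pass after time $0$. Let $q\in(0,1)$ be the probability that the cold gas has no particle in the unit ball centred at $(0,b)$.

\begin{prop}\label{forget}
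Let $t\to\infty$ and $y(t)/\lambda_t\to e$. Under $P_{y(t)}$ the following hold.
\begin{enumerate}
\item[(a)] $P(G=g)\to(1-q)q^{g-1}$ for every $g\ge1$.
\item[(b)] Conditionally on $G=1$, there is a random index $J$ such that $(J,\max_{1\le k\le J}|y_k|/\lambda_t)$ converges in law to a variable in $\mathbb N\times[0,1)$. The law of the stopped path after $\sigma_J$ is at total variation distance $o(1)$ from $\int m(dW)P_{\lambda_tW}$.
\end{enumerate}
The limit law and the probability measure $m$ in (b) do not depend on $y(\cdot)$.
\end{prop}

\begin{proof}
\emph{Step 1.} Consider first the Markov chain $W^t_k=y_k/\lambda_t$ obtained by using a new equilibrium gas in each pass. Use the same gases, seen from the landing point, for all $t$. Regular billiard orbits depend smoothly on their data. By Lemma \ref{cold}(a), $W^t_k\to W_k$ a.s., where $(W_k)$ is the chain of cold passes started at $e$. For large $t$, each pass has the same sequence of collisions as its cold limit. This gives (a) for the chain. On $\{G=1\}$ we have $|W_k|\le|W_1|<1$ for all $k\ge1$.

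Let $J$ be the least odd $k\ge3$ such that passes $k-2$ and $k-1$ are both simple. For the cold chain $J$ is finite a.s., by Lemma \ref{cold}(b).

\emph{Step 2.} Let $K_t(W,\cdot)$ be the law of the scaled velocity after two passes, restricted to the event that both are simple. Let $K$ be its cold version. We claim that $K_t(W^t,\cdot)\to K(W,\cdot)$ in total variation whenever $W^t\to W$.

Let $\nu_1,\nu$ be the two normals in the cold gas. As $\nu_1$ varies, the velocity $V$ before the second collision covers an open piece of a sphere. Let $\mathbf n$ be the normal to this sphere at $V$. Up to a reflection, the final velocity is $V-\kappa(V\cdot\nu)\nu$. Its derivative in $\nu$ has range $\xi^\perp$, where $\xi=V-2(V\cdot\nu)\nu$. Hence its derivative in $(\nu_1,\nu)$ is onto, unless
\[
\xi-\kappa(\xi\cdot\nu)\nu=V-(2-\kappa)(V\cdot\nu)\nu
\]
lies on the line $\R\mathbf n$. The right-hand side moves injectively on a sphere as $\nu$ varies with $V\cdot\nu>0$. So this happens for at most two values of $\nu$. It follows that the final velocity is a.e.\ a submersion $\Psi$ of the positions $x_1,x_2$ of the two struck particles.

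By Mecke's formula, $K_t(W^t,\cdot)$ is the average of measures $(\Psi_t)_*(f_t\,dx_1dx_2)$ over the Maxwellian velocities of these particles. Here $f_t$ is $\rho^2$ times the probability that they produce two simple passes. On $\{f>0\}$, a.e., $f_t$ converges to its cold version $f$, and $\Psi_t\to\Psi$ locally in $C^1$. The total masses converge by Step 1, so $f_t\to f$ in $L^1$ by Scheff\'e's lemma. Near a point of submersion we can use $\Psi_t$ as part of a system of coordinates. The change of variables formula then gives $L^1$ convergence of the image densities. This proves the claim.

Decompose according to the value of $J$ and use dominated convergence. The law of $W^t_J$ given $G=1$ converges in total variation to the law $m$ of $W_J$ given $G=1$.

\emph{Step 3.} Fix $k$. Outside an event of arbitrarily small probability, there is $\delta>0$ with the following properties for large $t$. Flights $1,\dots,k$ have vertical speed at least $\delta\lambda_t$, and hence last at least $t^{\delta^2/2}$. All particles struck in the preceding passes have $u_z\le-\delta\lambda_t$. Since $\Delta(t^{\delta^2/2})\to0$, we may apply Lemma \ref{cut}(b) $k$ times. So renewing the gas at $\sigma_1,\dots,\sigma_k$ changes the law of the stopped path by $o(1)$. As $G$ and $J$ are tight, the proof is complete.
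\end{proof}

\subsection{Reaching high energies}
On average, one cycle in $1/p(t)$ contains a flight higher than $t$. We must rule out that such flights come in rare large clusters.

\begin{lem}\label{kick}
Let $\eta>0$ and $N\ge p(t)^{-1-\eta}$. Then $\mu(H_k<t\text{ for all }1\le k\le N)\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
We may take $N=\lceil p(t)^{-1-\eta}\rceil$. The idea is to accelerate the ball by $n$ head-on collisions, all but the first of which leave the particle almost at rest. Put $w=\lambda_t$ and
\[
x_0=0,\quad x_j=r^{n-j}w\ \ (1\le j\le n),\qquad u_1=x_1/\kappa,\quad u_j=(1+r)x_j\ \ (2\le j\le n).
\]
Then $u_j\ge x_j$ and $rx_{j-1}+\kappa u_j=x_j$. Since $(1+r)/(1-r)=M$, we can fix $n$ so large that
\[
\sum_j u_j^2\le\big(M+r^{2n-2}\kappa^{-2}\big)w^2\le(1+\eta/2)Mw^2 .
\]

Fix $\delta>0$ and call a pass deep if its depth reaches $\delta$. In a deep pass, start at the first time at which $V_z\ge0$. Consider $n$ consecutive intervals of length $\delta/(2nw)$. As long as $V_z<w$, the depth stays above $\delta/2$ in these intervals.

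Suppose that $x_{j-1}\le V_z<x_j$ in the $j$th interval, and that the speed has not yet exceeded $h$. Consider the collisions with $\nu$ at an angle at most $h^{-2}$ from $-e$, with $-u\cdot\nu\in[u_j+2,u_j+3]$, and with tangential component of $u$ at most $1$. By Lemma \ref{fresh} and \eqref{rate}, they occur at a rate at least $ch^{-2d}e^{-\beta(u_j+3)^2/2}$. By \eqref{coll}, each of them raises $V_z$ to $rV_z-\kappa u\cdot\nu+o(1)\ge x_j$. Other collisions can only increase $V_z$.

So in each deep pass, whatever the past, the conditional probability that $V_z$ reaches $w$ or the speed has exceeded $h$ is at least $p(t)^{1+\eta/2+o(1)}$. By Markov's inequality, at least $N/2$ of the $N$ passes are deep, except with probability $2\mu(\text{pass }0\text{ is not deep})$. Use \eqref{tame}, let $t\to\infty$, and then let $\delta\to0$.
\end{proof}

\section{The semi-Markov structure of the long flights}\label{semi}

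Let $\theta>0$ be small, and put
\[
B=t^{1-\theta},\qquad p'=p(t)/p(B)=t^{-\alpha\theta+o(1)},\qquad N'=\lceil t^{\alpha\theta/4}/p(B)\rceil .
\]
A flight is \emph{high} if $H>B$. Let $0\le k_0<k_1<\cdots$ be the indices of the high flights, and let $\xi_j=y_{k_j}$. The \emph{excursion} $\zeta_j$ is the path from $\sigma_{k_j}$ to $\sigma_{k_{j+1}}$, seen from its starting point. Under $\mu_B=\mu(\,\cdot\mid H_0>B)$ the excursions form a stationary sequence. By Lemma \ref{kick},
\begin{equation}\label{gap}
\mu(\text{no high flight in }\lfloor N'/3\rfloor\text{ given consecutive cycles})\to0 .
\end{equation}

\subsection{A Markov renewal approximation}

\begin{prop}\label{markov}
There is $\gamma>0$ such that the following holds for every sufficiently small $\theta$ and all large $t$. There is a stationary Markov chain $(\hat\zeta_j)$ whose $j$-step transition probabilities are within $Ce^{-cj}$ of its invariant law, uniformly in $t$ and in the starting point. In total variation:
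\begin{enumerate}
\item[(a)] Under $\mu_B$, the law of $(\zeta_j)_{0\le j\le t^\gamma}$ is within $t^{-\gamma}$ of that of $(\hat\zeta_j)_{0\le j\le t^\gamma}$.
\item[(b)] Let $F$ be a bounded density depending on the path in cycles $0,\dots,l$. Under $F\mu$, the law of $(\zeta_j)_{i\le j\le t^\gamma}$ is within $Ce^{-ci}+o(1)$ of that of $(\hat\zeta_j)_{i\le j\le t^\gamma}$.
\end{enumerate}
\end{prop}

\begin{proof}
If an excursion is stopped or never ends, we let the next velocity be a cemetery state. By \eqref{tame} and Kac's formula, the $\mu_B$-probability of this is smaller than any power of $t$.

Let $\mathcal G=\{y:|y/\lambda_t-e|\le\eta\}$. If $\eta,\theta$ are small and $t$ is large, then for $y,y'\in\mathcal G$ the laws of $\xi_1$ under $P_y$ and $P_{y'}$ are at distance at most $(1+q)/2$. Otherwise there would be counterexamples with $\eta,\theta\to0$ and $t\to\infty$. Along them $\lambda_B/\lambda_t\to1$. By Proposition \ref{forget}, on $\{G=1\}$ the next high flight would come after $\sigma_J$, with probability tending to one. The distance would then be at most $q+o(1)$.

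Fix such an $\eta$, and take $\theta$ so small that $\lambda_B\ge(1-\eta/2)\lambda_t$. The Gaussian tails of $\pi$ give $\mu_B(\xi_0\notin\mathcal G)\le t^{-c_1}$, where $c_1\in(0,1/3)$ does not depend on $\theta$.

Define a chain of excursions as follows. If an excursion ends with velocity $y\in\mathcal G$, draw the next one from $P_y$. Otherwise draw it from $P_{\lambda_te}$. By Dobrushin's criterion, this chain has the stated uniform ergodicity.

Apply Lemma \ref{cut}(a) at each high flight. Under $\mu_B$, the law of $n\le t$ consecutive excursions is then within $Cnt^{-c_1}$ of that of the chain started from $\xi_0$. The true sequence is stationary, so we may discard its first $\log^2t$ terms and replace the chain by its stationary version. This proves (a) with $\gamma=c_1/3$.

By \eqref{gap}, the event $l<k_0\le N'$ has probability tending to one. Restrict $F\mu$ to this event and move the origin of time to $\sigma_{k_0}$. The resulting measure has a density with respect to $\mu_B$. This density depends only on the preceding $N'$ cycles, and it is at most $\|F\|_\infty N'p(B)\le Ct^{\alpha\theta/4}$. Lemma \ref{cut}(a) allows these cycles to be included in the comparison above. The error is then at most $Ct^{\alpha\theta/4+\gamma-c_1}=o(1)$. After $i$ steps the chain is within $Ce^{-ci}$ of stationarity, which proves (b).
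\end{proof}

We fix such a $\theta$, with $10\alpha\theta<\gamma$, for the rest of the paper.

\subsection{The Poisson limit}
To each run we attach the index $k$ of its last flight, its number of flights $g$, its height $H$ and its horizontal velocity $v$.

\begin{te}\label{poisson}
Let $\alpha>0$, and let $F$ be as in Lemma \ref{gibbs}. Under $F\mu$, the point process
\[
\sum_{\rm runs}\delta_{(kp(t),\,H/t,\,g,\,v)}
\]
converges in law on every set $[0,A]\times(\eps,\infty)\times\mathbb N\times\R^d$. The limit is the Poisson process $\sum_i\delta_{(\ell_i,s_i,g_i,v_i)}$ with intensity
\begin{equation}\label{intens}
d\ell\otimes\alpha s^{-1-\alpha}ds\otimes(1-q)^2q^{g-1}\otimes\M(dv).
\end{equation}
\end{te}

\begin{proof}
In the first four steps we work under $\mu_B$. We follow the block method of extreme value theory \cite{LLR}.

\emph{Step 1: the clock.} Let $D_j=k_{j+1}-k_j$. By Kac's formula, $p(B)E D_0\le1$. Moreover, $p(B)E[D_0;D_0\le N']$ is the $\mu$-probability that cycle $0$ lies in an excursion of at most $N'$ cycles. This tends to one by \eqref{gap}. Hence $p(B)E[D_0;D_0>N']\to0$.

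Let $n=\lfloor\ell/p'\rfloor$. For the chain of Proposition \ref{markov}, the sum of $n$ variables $D_j\one_{\{D_j\le N'\}}$ has standard deviation at most $C\sqrt nN'=o(n/p(B))$. The mean of each term differs from the true one by at most $N't^{-\gamma}=o(1/p(B))$. Therefore
\begin{equation}\label{lln}
p(t)\,k_{\lfloor\ell/p'\rfloor}\to\ell\quad\text{in probability},
\end{equation}
locally uniformly in $\ell$ by monotonicity. So we may replace the coordinate $k_jp(t)$ by $jp'$.

\emph{Step 2: the intensity.} Let $E$ be a set of take-off velocities. By stationarity, the $\mu$-probability that flight $0$ ends a run of at least $g$ flights and that $y_0\in E$ is $\mu(G=g,\,y_0\in E)$. Given $H_0>\eps t$, the pair $(H_0/t,v_0)$ converges in law to a Pareto variable and an independent variable of law $\M$. Also $y_0/\lambda_t\to e$ in probability. By Proposition \ref{forget}(a), the mean measure converges to \eqref{intens}, and the mark $g$ is tight.

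\emph{Step 3: absence of clusters.} Let $E_\eps=\{H_0>\eps t,\ G=1\}$ and $L=\lceil\log^2t\rceil$. We claim that
\begin{equation}\label{dprime}
\sum_{j=1}^{L^2}\mu_B(H_{k_j}>\eps t\mid E_\eps)\to0 .
\end{equation}
By Proposition \ref{markov}(a), the $j$th term is at most $C_\eps(e^{-cj}+p'+t^{-\gamma}/p')$. So it suffices to treat a fixed $j$.

Let $\mathcal C_j$ be the event that one of the first $j$ high flights of the stopped path from $\sigma_J$ on is higher than $\eps t$. By Proposition \ref{forget}(b), with probability tending to one none of the flights $1,\dots,J$ is that high. The $j$th term is therefore at most $\mu(\mathcal C_j\mid E_\eps)+o(1)$.

The same proposition shows that this probability changes by $o(1)$ if we condition on $E_{\eps'}$ instead, for any fixed $\eps'<\eps$. By stationarity of the excursions,
\[
\mu(\mathcal C_j,\ J\le J_0\mid E_{\eps'})\le(j+J_0)\frac{p(\eps t)}{\mu(E_{\eps'})}\to\frac{j+J_0}{1-q}\Big(\frac{\eps'}{\eps}\Big)^\alpha .
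\]
The limit law of $J$ does not depend on $\eps'$. Let $\eps'\to0$ and then $J_0\to\infty$. This proves \eqref{dprime}.

\emph{Step 4: blocks.} By Step 2 we may restrict to bounded $g$. The mark of a run then depends on boundedly many consecutive excursions. Split the excursions into blocks of length $L^2$, separated by gaps of length $L$. The mean number of points in the gaps tends to zero. By Proposition \ref{markov}(a), the blocks are i.i.d.\ up to $o(1)$ in total variation. By \eqref{dprime}, the mean number of pairs of points in a block is $o(L^2p')$. The Poisson limit now follows from Step 2.

\emph{Step 5: the initial law.} By $L^1$ approximation we may assume that $F$ is bounded. By \eqref{gap}, for fixed $i$ the first $i$ excursions end within $O(N')=o(1/p(t))$ cycles, with probability tending to one. So they contain no point, with probability tending to one. Apply Proposition \ref{markov}(b) and let $i\to\infty$. This also extends \eqref{lln} to $F\mu$.
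\end{proof}

\section{Infinite mean flight times and ballistic superdiffusion}

Let $0<\alpha<1$. We first describe the limit. Take a Poisson process $(\ell_i,\tau_i,v_i)$ with intensity
\[
d\ell\otimes\frac{\alpha\tau^{-1-\alpha}}{\Gamma(1-\alpha)}\,d\tau\otimes\M(dv).
\]
Then $\Sigma(\ell)=\sum_{\ell_i\le\ell}\tau_i$ is a stable subordinator. Define
\begin{equation}\label{Y}
Y(s)=\int_0^s\sum_iv_i\,\one_{\{\Sigma(\ell_i-)<s'<\Sigma(\ell_i)\}}\,ds' .
\end{equation}
Thus $Y$ moves with velocity $v_i$ for the time $\tau_i$, in the order given by the $\ell_i$. With the uniform law on the sphere in place of $\M$, this is the transport process $X_\infty$ of \cite{RT}. Multiplying the intensity by a constant does not change the law of $Y$.

\begin{te}\label{main1}
Let $d\ge2$, $M>1$, $\rho>0$ and $0<\alpha=\beta a<1$. Assume A1) and A2). Then, as $t\to\infty$,
\[
\big(t^{-1}X(ts)\big)_{s\ge0}\ \Longrightarrow\ (Y(s))_{s\ge0}\qquad\text{in }C([0,\infty);\R^d).
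\]
\end{te}

\begin{proof}
By Lemma \ref{gibbs} we may work under $F\mu$. Consider the first $A/p(t)$ cycles. Delete all passes, and all flights with $H\le\eps t$. Let $X^{\eps}$ be the remaining horizontal path, with space and time divided by $t$.

By Theorem \ref{poisson} and \eqref{T}, $X^\eps$ converges in law to a polygonal path $Y^\eps$. This path moves with velocity $v_i$ for the time $\tau_i=c_0g_is_i$, for each point with $\ell_i\le A$ and $s_i>\eps$. Since $\sum g^\alpha q^g<\infty$, the full family $(\ell_i,\tau_i,v_i)$ has, up to a constant factor, the intensity used in \eqref{Y}. As $\alpha<1$, the sum $\sum_{\ell_i\le A}\tau_i(1+|v_i|)$ is finite. So $Y^\eps$ converges uniformly, as $\eps\to0$, to an initial piece of $Y$. The duration of this piece tends to infinity with $A$.

Let $R$ be the sum of the deleted time and the deleted horizontal length, divided by $t$. By \eqref{kac}, \eqref{T} and Karamata's theorem,
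\[
\mu[R]\le\frac{CA}{tp(t)}\big(1+\pi[H;H\le\eps t]\big)\le CA\eps^{1-\alpha}+o(1).
\]
On their common time interval, $X(t\,\cdot)/t$ and $X^\eps$ differ by at most $R$ plus the modulus of continuity of $X^\eps$ at $R$. The paths $Y^\eps$ are equicontinuous. Let $t\to\infty$, then $\eps\to0$, and then $A\to\infty$.
\end{proof}

\begin{os}
The compensation formula gives
\[
\int_0^\infty e^{-\lambda s}Ee^{i\xi\cdot Y(s)}ds=\frac{\int(\lambda-i\xi\cdot v)^{\alpha-1}\M(dv)}{\int(\lambda-i\xi\cdot v)^{\alpha}\M(dv)} .
\]
This is the Fourier--Laplace form of \eqref{gov}. Expanding in $\xi$, we find
\[
E|Y(s)|^2=(1-\alpha)\frac{d}{\beta M}\,s^2 .
\]
The limit depends neither on the density of the gas nor on the position of the floor.
\end{os}

\section{Superdiffusion in thermal equilibrium}

For $\alpha>1$ the function $e^{-\beta U}$ is integrable, and A2) includes the Gibbs state. The total length of the short flights now exceeds the scale of the limit, so we need cancellations. In this section $d=2$.

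\subsection{The short flights}
We use the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}. Although $V$ is not Markov, the collisions of Lemma \ref{fresh} have explicit compensators in both directions of time. Below, norms of functions of $V$ refer to the Maxwellian of the ball.

\begin{lem}\label{lz}
Let $0<\delta<1-b$. Let $\chi$ be a bounded function supported in $[b,1-\delta]$, and let $\Phi\in L^2$ have mean zero. Let $\mathcal T$ be the event that $|V|\le h$ on $[0,\sigma_N]$. Then
\[
\mu\Big[\one_{\mathcal T}\sup_{s\le\sigma_N}\Big|\int_0^s\chi(Z)\Phi(V)\,ds'\Big|\Big]\le Ch^2\delta^{-1}\sqrt N\,\|\chi\|_2\|\Phi\|_2 .
\]
\end{lem}

\begin{proof}
Put $\vartheta=\sqrt\delta/(4h)$. Call a collision \emph{clean} if $\nu$ is at an angle at most $\vartheta$ from $-e$, the tangential component of $u$ is at most $1$, and
\begin{equation}\label{clean}
|(V-u)\cdot\nu|\ge1,\qquad|u\cdot\nu|\ge2+4/t_0,\qquad|u'\cdot\nu|\ge2+4/t_0 .
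\end{equation}
This notion is invariant under time reversal. On the support of $\chi$, all these points of contact lie in the gas. By Lemma \ref{fresh}, clean collisions occur there at the rate \eqref{rate} until the speed exceeds $h$. Let $\mathcal L^+$ be the corresponding jump generator for $V$. The same holds backwards from $\sigma_N$, with a generator $\mathcal L^-$ in which the sign of $(V-u)\cdot\nu$ is reversed.

We have $\mathcal L:=\mathcal L^++\mathcal L^-=\int\mathcal L_\nu\,d\nu$. The operator $\mathcal L_\nu$ acts only on $x=V\cdot\nu$. It sends $x$ to $rx+\kappa u$ at the rate $c|u-x|e^{-\beta u^2/2}du$, $u\in\R$, subject to \eqref{clean}. It is symmetric, because a collision is an involution preserving the energy, $|u-x|$ and \eqref{clean}. Let $\mathcal E$ and $\mathcal E_\nu$ be the Dirichlet forms.

The one-dimensional operator $\mathcal L_\nu$ has a spectral gap. Indeed, for $\psi=1+|x|$ the ratio $-\mathcal L_\nu\psi/\psi$ is bounded below, and it exceeds $1$ outside a compact set $K$. The general inequality $\langle\varphi^2,-\mathcal L_\nu\psi/\psi\rangle\le\mathcal E_\nu(\varphi)$ then gives
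\[
\|\varphi-\bar\varphi\|_2^2\le\mathcal E_\nu(\varphi)+C\|(\varphi-\bar\varphi)\one_K\|_2^2
\]
for every constant $\bar\varphi$. Since $r>0$, all sufficiently large $u$ satisfy \eqref{clean} for $x\in K$. So the jumps from $K$ have a density bounded below on a fixed interval. If $\bar\varphi$ is the average of $\varphi$ on this interval, the last term is at most $C\mathcal E_\nu(\varphi)$.

Let $\Pi_\nu$ be the average over $V\cdot\nu$. On the Hermite polynomials of degree $k\ge1$, it acts as $(I-\nu\nu^T)^{\otimes k}\le(I-\nu\nu^T)\otimes I^{\otimes(k-1)}$. The least eigenvalue of $\int\nu\nu^Td\nu$, taken over the cap of angle $\vartheta$, is at least $c\vartheta^4$. Hence $\mathcal L$ has a spectral gap at least $c\vartheta^4$. We can therefore solve $-\mathcal L\varphi=\Phi$ with $\mathcal E(\varphi)\le C\vartheta^{-4}\|\Phi\|_2^2$.

Let $\mathcal A(s)$ be the sum of $\chi(Z)(\varphi(V')-\varphi(V))$ over the clean collisions in $[0,s]$. Put
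\[
\mathcal N^+(s)=\mathcal A(s)-\int_0^s\chi\,\mathcal L^+\varphi\,ds',\qquad
\mathcal N^-(s)=\mathcal A(s)-\mathcal A(\sigma_N)-\int_s^{\sigma_N}\chi\,\mathcal L^-\varphi\,ds' .
\]
When stopped at speed $h$, these are a forward and a backward martingale. By \eqref{kac}, each has mean bracket at most $CN\|\chi\|_2^2\,\mathcal E(\varphi)$. On $\mathcal T$ neither is stopped, and
\[
\int_0^s\chi\,\Phi\,ds'=\mathcal N^+(s)+\mathcal N^-(0)-\mathcal N^-(s).
\]
Doob's inequality completes the proof.
\end{proof}

\begin{lem}\label{short}
Let $1<\alpha<7/5$ and $N=\lfloor A/p(t)\rfloor$. The horizontal displacement accumulated outside the high flights is $o(t)$ in $\mu$-probability, uniformly on $[0,\sigma_N]$.
\end{lem}

\begin{proof}
By \eqref{tame} we may work on $\mathcal T$.

\emph{Passes.} By \eqref{kac}, depths less than $N^{-1/3}$ contribute at most $CN^{2/3}$ in mean. Split the other depths into dyadic intervals $[\delta,2\delta]$, and apply Lemma \ref{lz} with $\Phi=V_\parallel$. Each interval contributes at most $Ch^2\sqrt{N/\delta}$. The total is $N^{2/3+o(1)}=o(t)$.

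\emph{Flights.} An incomplete flight that is not high contributes at most $ChB=o(t)$. Let $S=2^j\le B$, $j\ge0$. Put $\tau(w)=T$ if $w>0$ and $S<H\le\min(2S,B)$, and $\tau(w)=0$ otherwise. Let
\[
N_S=Np(S)\ge t^{\alpha\theta+o(1)},\qquad\delta=N_S^{-1/7}.
\]
Let $\chi_0(Z)$ equal $1$ at depths less than $\delta$ and $0$ at depths greater than $2\delta$, and be linear in between. The function $f=V_\parallel\tau(V_z)\chi_0(Z)$ vanishes at each landing. At the next take-off it equals $v\tau(w)$, the displacement that we want to sum. Following $f$ through the passes, we get
\[
\sum_{k=1}^nv_k\tau(w_k)=\int_0^{\sigma_n}\chi_0'(Z)\,V_\parallel V_z\tau(V_z)\,ds+\sum\Delta f .
\]
The last sum runs over the collisions at depth less than $2\delta$.

By \eqref{flux}, the mean of $\sum|\Delta f|$ over $N$ cycles is at most $CSN_S\delta^2$. For the integral we use Lemma \ref{lz}, with $\|\chi_0'\|_2=\delta^{-1/2}$ and $\|\Phi\|_2^2\le ChS^2p(S)$. These flights therefore contribute at most
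\[
t^{o(1)}S\big(N_S\delta^2+N_S^{1/2}\delta^{-3/2}\big)=t^{o(1)}SN_S^{5/7}=t^{1+o(1)}(S/t)^{1-5\alpha/7}.
\]
Since $S\le t^{1-\theta}$ and $\alpha<7/5$, the sum over $S$ is $o(t)$.
\end{proof}

\subsection{Convergence to a stable process}
Define $b_n$ by $\beta U(b_n)=\log n$, so that $b_n$ is regularly varying with index $1/\alpha$.

\begin{te}\label{main2}
Let $d=2$, $M>1$, $\rho>0$ and $1<\alpha=\beta a<7/5$. Assume A1) and A2). As $n\to\infty$, the finite-dimensional distributions of $(X(ns)/b_n)_{s\ge0}$ converge to those of an isotropic $\alpha$-stable L\'evy process. The law of the limit solves
\[
\partial_sm_s=-D(-\Delta_x)^{\alpha/2}m_s,\qquad m_0=\delta_0,
\]
where $D\in(0,\infty)$ does not depend on the initial distribution.
\end{te}

\begin{proof}
Put $t=b_n$, so that $n=1/p(t)$. We work under $F\mu$, with $F$ bounded.

By \eqref{kac}, $\sigma_1$ is integrable. So $\sigma_k/k$ converges a.s.\ to some $\bar\sigma\ge t_0$. We check that $\bar\sigma$ is constant. For fixed $i$ and $j=\lfloor1/p'\rfloor$, we have $k_i=o(k_j)$ in probability. Hence the ratio $(\sigma_{k_j}-\sigma_{k_i})/(k_j-k_i)$ converges to $\bar\sigma$ in probability. By Proposition \ref{markov}(b), $\bar\sigma$ has the same law under every bounded density depending on finitely many cycles. It is therefore independent of the path, and so it is constant.

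Next consider the flights with $B<H\le\eps t$. Put $f(\zeta_j)=v_{k_j}T_{k_j}$ if $H_{k_j}\le\eps t$ and $|v_{k_j}|\le h$, and $f(\zeta_j)=0$ otherwise. Under $\mu_B$, this variable has mean zero. By Karamata's theorem, $E|f|^2\le C\eps^{2-\alpha}t^2p'$. Since $|f|\le Cht$, passing to the chain $\hat\zeta$ changes these moments by $o(tp')$ and $o(t^2p')$.

By uniform ergodicity and interpolation, the $j$-step kernel of the chain has norm at most $Ce^{-cj/2}$ on the centred functions of $L^2$. Solving the Poisson equation and using Doob's inequality, we obtain
\[
E\max_{j\le2A/p'}\Big|\sum_{i\le j}f(\hat\zeta_i)\Big|^2\le CA\eps^{2-\alpha}t^2+o(t^2).
\]
We transfer this to $F\mu$, as a bound in probability, by Proposition \ref{markov}(b) and \eqref{lln}. The first few high flights, which that proposition omits, lie in the first $o(1/p(t))$ cycles. Since $\pi(|v|T>\eta t)=O(p(t))$ for every $\eta>0$, they contribute $o(t)$.

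Together with Lemma \ref{short}, this shows that only the runs with $H>\eps t$ matter, up to an error that vanishes as $t\to\infty$ and then $\eps\to0$. The time $ns$ falls in a cycle of index $(s/\bar\sigma+o(1))/p(t)$. Almost surely no Poisson point has $\ell_i=s/\bar\sigma$. Theorem \ref{poisson} now gives, jointly for finitely many $s$,
\[
\frac{X(ns)}{b_n}\ \Longrightarrow\ \lim_{\eps\to0}\ \sum_{\ell_i\le s/\bar\sigma,\ s_i>\eps}c_0\,g_is_iv_i .
\]
The limit is a L\'evy process with exponent
\[
\frac{(1-q)^2}{\bar\sigma}\sum_{g\ge1}q^{g-1}\iint\big(1-\cos(c_0gs\,\xi\cdot v)\big)\,\alpha s^{-1-\alpha}ds\,\M(dv)=D|\xi|^\alpha .
\qedhere
\]
\end{proof}

\begin{os}
Theorem \ref{poisson} holds for every $\alpha>0$. Within $1<\alpha<2$, the restriction $\alpha<7/5$ enters only in Lemma \ref{short}, where we use no cancellation among the collisions at small depth. The cases $\alpha=1$ and $\alpha\ge7/5$ remain open, as does the case $M\le1$.
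\end{os}

\end{document}
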